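\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Optimal WKB approximation in magnetic wells on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

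\begin{abstract}
We determine at which scale the low-lying eigenfunctions of the semiclassical
magnetic Laplacian on a surface are of WKB form, when the field has a single
positive non-degenerate well. No symmetry is assumed. If the data are analytic
near the well, the WKB amplitude is an analytic symbol, as conjectured by
Deleporte, and the Ansatz describes the true eigenfunction in a fixed
neighbourhood, with an exponentially small error on the amplitude. In the Gevrey
class of order $s$, the approximation holds up to a distance of order
$h^{(s-1)/(2s-1)}$, and the eigenfunctions are $\OO(\exp(-ch^{-s/(2s-1)}))$ away
from the well. For smooth data, they are $\OO(\exp(-K\sqrt{|\log h|/h}))$ for
every $K$. For $s>1$ and in the smooth class, these scales are optimal for a
generic field.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The magnetic Laplacian on a surface}
In this article, $(M,g)$ is either a compact connected oriented Riemannian
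surface with boundary, or the Euclidean plane. A smooth real $1$-form $\A$
defines a magnetic field $\B$ through $\dd\A=\B\,\dd V_g$. The magnetic
Laplacian $\LL_{h,\A}$ is the Dirichlet realization of the form
\[
Q_{h,\A}(v)=\int_M|(-ih\dd-\A)v|_g^2\,\dd V_g\,.
\]
We shall use three standard facts. The first is the inequality (see \cite{Mo})
\begin{equation}\label{Mont}
Q_{h,\A}(v)\geq h\int_M\B|v|^2\,\dd V_g\,.
\end{equation}
The second is the localization formula: if $\LL_{h,\A}u=\lambda u$ and $\chi$ is
real, bounded and Lipschitz, then
\begin{equation}\label{IMS}
Q_{h,\A}(\chi u)=\lambda\|\chi u\|^2+h^2\||\dd\chi|u\|^2\,.
\end{equation}
The third follows from the diamagnetic inequality and the Sobolev embedding:
\begin{equation}\label{Sob}
\|v\|_\infty\leq Ch^{-2}\left(\|\LL_{h,\A}v\|+\|v\|\right),
\end{equation}
with $C$ independent of $\A$. By \eqref{IMS} and \eqref{Sob}, an eigenfunction
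with eigenvalue $\OO(h)$ is bounded at any point by $Ch^{-2}$ times its $L^2$
norm on the disc of radius $\sqrt h$ about that point. We call this the
\emph{local bound}.

\subsection{Context and motivation}
Suppose that $\B$ has a unique, positive and non-degenerate minimum $b_0$, at an
interior point $p_0$, and that $b_0$ is not approached at infinity. Let
$0<\alpha\leq\gamma$ be the eigenvalues of $\frac12\mathrm{Hess}\,\B(p_0)$.
Helffer and Kordyukov \cite[Theorem 1.1]{HK} proved that, for each $\ell\in\NN$,
\begin{equation}\label{HK}
\lambda_\ell(h)=b_0h+\Big(2\ell\frac{\sqrt{\alpha\gamma}}{b_0}
+\frac{(\sqrt\alpha+\sqrt\gamma)^2}{2b_0}\Big)h^2+o(h^2)\,.
\end{equation}
(The plane reduces to a disc, since \eqref{Mont} and \eqref{IMS} show that the
eigenfunctions are $\OO(h^\infty)$ away from $p_0$.)

Formal WKB solutions were built by Bonthonneau and Raymond \cite{BR} for analytic
fields in the plane. Guedes Bonthonneau, Nguyen Duc, Raymond and V\~u Ng\d{o}c
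\cite[Theorem 2.2]{GNRV} extended them to smooth data on surfaces, modulo
functions which are flat at $p_0$. These expansions approximate the eigenfunctions
modulo $\OO(h^\infty)$. At a fixed distance from $p_0$, this error is much larger
than the Ansatz itself. Three questions arise.

\begin{enumerate}[(a)]
\item \emph{Does the Ansatz describe the exponentially small tail?} It does for
radial fields \cite[Theorems 2.8 and 2.9]{GNRV}. In \cite{GRV}, a decay
$e^{-c/h}$ and an approximation with a small exponential weight are proved in the
plane, when $\B$ extends boundedly to a complex strip around $\RR^2$ and satisfies
a further global condition. The approximation with the weight given by the WKB
phase is left open there. The tunneling analysis in \cite{FGMR} relies on a
different, microlocal quasimode, and records the question as open for the Ansatz of
\cite{BR}.
\item \emph{For analytic data, is the amplitude an analytic symbol?} This was
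conjectured by Deleporte \cite{De}, who proved the analogous statement for
Toeplitz operators.
\item \emph{What happens without analyticity?} Agmon estimates give a decay
$e^{-c/\sqrt h}$, see \cite[Section 1.4]{GRV}. The authors of \cite{GNRV} expect
their weighted approximation to require some analyticity for non-radial fields.
\end{enumerate}

We answer (b) positively, and (a) in a fixed neighbourhood of the well, assuming
analyticity only near $p_0$. For (c), we find the size of the WKB region, the
accuracy of the expansion and the rate of decay in every Gevrey class and in the
smooth class, and we prove matching lower bounds.

The scales that appear are known from upper bounds on Bergman kernels, due to
Christ \cite{Ch13} for smooth metrics and to Hezari and Xu \cite{HX} for Gevrey
metrics. Christ \cite{Ch03} also gave smooth metrics with slowly decaying kernels.
Our proofs do not use these results.

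\section{Statements}

\subsection{The WKB approximation}
We choose an oriented isothermal chart $q=(q_1,q_2)$ centered at $p_0$, so that
$g=e^{2\eta}|\dd q|^2$. We write $z=q_1+iq_2$ and $D_\rho=\{|q|<\rho\}$. After a
holomorphic change of $z$,
\[
\eta(q)=\OO(|q|^2)\,,\qquad \B(q)=b_0+\alpha q_1^2+\gamma q_2^2+\OO(|q|^3)\,.
\]

\begin{assumption}\label{hyp}
Let $s\in[1,\infty]$.
\begin{enumerate}[\rm (i)]
\item The minimum $b_0>0$ of $\B$ is attained only at the interior point $p_0$,
and $0<\alpha\leq\gamma$. If $M=\RR^2$, then $\liminf_\infty\B>b_0$.
\item If $s<\infty$, then
$|\partial^\beta\eta|+|\partial^\beta\B|\leq C^{|\beta|+1}|\beta|!^s$ for all
$\beta\in\NN^2$, in some small disc $D_{2\delta}$ of the chart.
\end{enumerate}
\end{assumption}

Thus $s=1$ means that the data are analytic near $p_0$, and $s=\infty$ that they
are merely smooth. Set $\mathcal B=e^{2\eta}\B$. After a change of gauge, we have in
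$D_{2\delta}$
\begin{equation}\label{gauge}
\A=\Big(\int_0^1t\mathcal B(tq)\,\dd t\Big)(q_1\dd q_2-q_2\dd q_1)\,.
\end{equation}
We fix $\ell\in\NN$ and denote by $u_h$ a normalized eigenfunction for
$\lambda_\ell(h)$, which is simple for small $h$. When $s<\infty$, the relevant
scales are
\begin{equation}\label{scales}
N=h^{-\frac1{2s-1}}\,,\qquad r=\sqrt{hN}=N^{1-s}=h^{\frac{s-1}{2s-1}}\,.
\end{equation}
For $F=\sum F_\beta q^\beta\in\CC[[q_1,q_2]]$, we let
$F^{[n]}=\sum_{|\beta|\leq n}F_\beta q^\beta$.

\begin{theorem}\label{thm.WKB}
Let Assumption \ref{hyp} hold with $1\leq s<\infty$. There exist formal series
$P$, $(a_j)_{j\in\NN}$, real numbers $(\mu_j)_{j\in\NN}$ and constants
$C,c,\eps>0$ with the following properties.
\begin{enumerate}[\rm (i)]
\item In $\CC[[q_1,q_2,h]]$, we have
$e^{P/h}\big(\LL_{h,\A}-h\sum\mu_jh^j\big)e^{-P/h}\sum a_jh^j=0$. Moreover
$a_0=z^\ell+\OO(|q|^{\ell+1})$, the numbers $\mu_0,\mu_1$ are the coefficients in
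\eqref{HK}, and
\[
\re P=\frac{b_0}2\,\frac{\sqrt\alpha\,q_1^2+\sqrt\gamma\,q_2^2}
{\sqrt\alpha+\sqrt\gamma}+\OO(|q|^3)\,.
\]
\item For all $j$ and $\beta$,
\[
|P_\beta|\leq C^{|\beta|+1}|\beta|!^{s-1},\quad
|a_{j,\beta}|\leq C^{|\beta|+j+1}|\beta|!^{s-1}j!^{2s-1},\quad
|\mu_j|\leq C^{j+1}j!^{2s-1}.
\]
\item Let $n=\lfloor\eps N\rfloor$. Then
$\lambda_\ell(h)=h\sum_{j\leq n}\mu_jh^j+\OO(e^{-cN})$ and, uniformly on $D_{cr}$,
\[
u_h=\kappa_h\,e^{-P^{[n]}/h}\Big(\sum_{j\leq n}a_j^{[n]}h^j+\OO(e^{-cN})\Big),
\]
where $\kappa_h\in\CC$ and $|\kappa_h|\asymp h^{-(\ell+1)/2}$.
\end{enumerate}
\end{theorem}

Item (i) is the formal construction of \cite{BR,GNRV}. The new statements are (ii)
and (iii). For $s=1$ they give the following.

\begin{corollary}\label{cor.an}
Assume that $g$ and $\B$ are analytic near $p_0$. Then $P$ and the $a_j$ are
holomorphic in a fixed complex neighbourhood of $0$, where
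$|a_j|+|\mu_j|\leq C^{j+1}j!$. Uniformly on a fixed disc centered at $p_0$,
\[
u_h=\kappa_h\,e^{-P/h}\Big(\sum_{j\leq\eps/h}a_jh^j+\OO(e^{-c/h})\Big),
\]
and $u_h=\OO(e^{-c/h})$ outside this disc.
\end{corollary}

\subsection{Decay outside the WKB region}
We measure the tail of the eigenfunction by
\[
T_h(\rho)=\|u_h\|_{L^2(M\setminus D_\rho)}\,.
\]

\begin{theorem}\label{thm.decay}
Let Assumption \ref{hyp} hold with $1\leq s\leq\infty$. If $s=\infty$, let
$K\geq1$ be arbitrary and set $N=K|\log h|$, $r=\sqrt{hN}$. There exist $C,c>0$,
independent of $K$, such that, for $h$ small enough,
\[
T_h(\rho)\leq C\exp\Big(-c\,\frac{\min(\rho^2,r\rho)}h\Big)
\qquad\text{for all }\rho\in[0,\delta]\,.
\]
\end{theorem}

\subsection{Optimality for generic fields}
Let $1<s\leq\infty$. Denote by $\mathscr W^\infty$ the Fr\'echet space of smooth
real $1$-forms supported in $\overline{D_\delta}$ and flat at $p_0$. For
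$s<\infty$, denote by $\mathscr W^s$ the Banach space of those for which
\[
\|W\|_s=\sup_\beta|\beta|!^{-s}\|\partial^\beta W\|_\infty<\infty\,.
\]
Let $\mathscr U\subset\mathscr W^s$ be a small open ball about $0$ (for the
$\mathscr C^3$ norm if $s=\infty$). Since $|\dd W|\leq C\|W\|_{\mathscr C^3}|q|^2$,
all the potentials $\A+W$ with $W\in\mathscr U$ satisfy Assumption \ref{hyp}. They
all have the same formal WKB expansions.

\begin{theorem}\label{thm.opt}
Let Assumption \ref{hyp} hold with $1<s\leq\infty$. If $s=\infty$, let $N=N(h)$ be
any function with $N/|\log h|\to\infty$ and $hN\to0$, and set $r=\sqrt{hN}$. Let
$\Lambda(h)$ be any function of $h$. There exist $C>0$ and a dense $G_\delta$ set
$\mathscr G\subset\mathscr U$ such that, for $W\in\mathscr G$, the operator
$\LL_{h,\A+W}$ has the following properties.
\begin{enumerate}[\rm (i)]
\item Along a sequence $h\to0$, we have $T_h(\rho)>e^{-Cr\rho/h}$ for all
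$\rho\in[r,\delta/8]$.
\item Along a sequence $h\to0$, we have $|\lambda_\ell(h)-\Lambda(h)|>e^{-CN}$.
\item The eikonal equation has no smooth solution near $p_0$ with the same
$2$-jet as $P$.
\end{enumerate}
\end{theorem}

By (i), Theorem \ref{thm.decay} is sharp. By (ii), no summation of
$\sum\mu_jh^j$ improves the order of the eigenvalue remainder in Theorem
\ref{thm.WKB}. By (iii), the flat terms of \cite[Theorem 2.2]{GNRV} cannot be
removed. The radius $r$ is optimal too.

\begin{corollary}\label{cor.fail}
Let $W\in\mathscr G$ and $c_0>0$. For $K$ large enough,
$\sup_{D_{Kr}}e^{c_0|q|^2/h}|u_h|$ is not bounded by any power of $1/h$. Neither is
$\|e^{\varphi/h}u_h\|$, for any continuous $\varphi$ which is positive in a
punctured neighbourhood of $p_0$.
\end{corollary}

\begin{remark}
In particular, the weighted estimates of \cite[Theorems 2.8 and 2.9]{GNRV} fail for
generic small smooth perturbations of a radial well. This confirms the expectation
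recalled in (c). We do not determine the best constants $c$ and $C$, nor the
largest domain on which Corollary \ref{cor.an} holds.
\end{remark}

\subsection{Organization of the article}
Theorems \ref{thm.WKB}, \ref{thm.decay} and \ref{thm.opt} are proved in Sections
\ref{sec.3}, \ref{sec.4} and \ref{sec.5}, respectively. The appendix contains two
local estimates used in Section \ref{sec.5}.

\section{Proof of Theorem \ref{thm.WKB} and of its consequences}\label{sec.3}

We call a formal series \emph{Gevrey} if its coefficients of degree $d$ are bounded
by $C^{d+1}d!^{s-1}$. Since $d!\leq k!\,n^{d-k}$ for $k\leq d\leq n$, a Gevrey
series $F$ with no term of degree $<k$ satisfies
\begin{equation}\label{trunc}
\sum_{|\beta|\leq n}|F_\beta|\rho^{|\beta|}\leq C\rho^k
\qquad\text{for }\rho\leq\eps_0n^{1-s},
\end{equation}
with $C,\eps_0$ independent of $n$. Conversely, this bound implies that $F$ is
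Gevrey. After rescaling, this reduces the following classical fact to the
holomorphic case: Gevrey series are stable under products, differentiation,
integration, division by a variable, inversion of units, composition, and the
implicit function theorem. For Gevrey functions, see \cite{Ko}.

\subsection{The eikonal equation}
We recall the phase of \cite{BR,GNRV}. We use the variables $(z,w)$, where $w$
stands for $\bar z$. Let $\Psi$ be the formal solution of
$4\partial_z\partial_w\Psi=\mathcal B$ which is divisible by $zw$. Then
$\A=-\partial_2\Psi\,\dd q_1+\partial_1\Psi\,\dd q_2+\dd\Theta$, where
$\Theta=\OO(|q|^3)$ is real. The quadratic part of $\B$ is
$\frac{\alpha-\gamma}4(z^2+w^2)+\frac{\alpha+\gamma}2zw$. Let
\[
w_1=\frac{\sqrt\gamma-\sqrt\alpha}{\sqrt\gamma+\sqrt\alpha}\in[0,1)\,.
\]
The series $z^{-2}\big(\B(z,z(w_1+t))-b_0\big)$ vanishes at $(z,t)=0$, and its
$t$-derivative there is $\sqrt{\alpha\gamma}$. Hence there is
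$\mathsf w(z)=w_1z+\dots$ such that $\B(z,\mathsf w(z))=b_0$. We set
\[
f'(z)=-2(\partial_z\Psi)(z,\mathsf w(z))\,,\quad f(0)=0\,,\qquad
P=\Psi+f-i\Theta=\frac{b_0}4(zw-w_1z^2)+\dots
\]
All these series are Gevrey, and $\re P$ is as announced. In the gauge
$(-\partial_2\Psi,\partial_1\Psi)$, the operator $e^{2\eta}\LL_{h,\A}$ equals
$-4(h\partial_z-\partial_z\Psi)(h\partial_w+\partial_w\Psi)+h\mathcal B$. Therefore
$e^{-P/h}a$ is a formal eigenfunction with eigenvalue $hb_0+h^2\nu$ if and only if
\begin{equation}\label{eqa}
4(Y-h\partial_z)\partial_wa+e^{2\eta}(\B-b_0-h\nu)a=0\,,\qquad
Y=2\partial_z\Psi+f'\,.
\end{equation}

\subsection{The transport equations}
We pass to the variables $(z,y)$, with $y=w-\mathsf w(z)$. Then $Y=yY_1$ and
$e^{2\eta}(\B-b_0)=yV$, where
\[
Y_1(0)=\frac{b_0}2\,,\qquad V=\sqrt{\alpha\gamma}\,z+\frac{\alpha-\gamma}4\,y+\dots
\]
Define $\vartheta$ by $\vartheta_y=-V/(4Y_1)$ and $\vartheta|_{y=0}=0$. With
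$a=e^\vartheta b$, equation \eqref{eqa} becomes
\[
y\partial_yb=\frac h{Y_1}\Big[(\partial_z-\mathsf w'\partial_y+\vartheta_z
-\mathsf w'\vartheta_y)(\partial_y+\vartheta_y)+\frac{\nu e^{2\eta}}4\Big]b
=h(\mathcal D+\mathcal K_\nu)b\,.
\]
Here
\[
\mathcal D=(c_1\partial_z+c_2\partial_y+c_3)\partial_y\,,\qquad
\mathcal K_\nu=c_4\partial_z+c_5+\nu c_6\,,
\]
and the $c_i$ are Gevrey series. We have $c_4=\vartheta_y/Y_1$, which vanishes at
$0$, and
\[
c_5(0)=\frac2{b_0}(\vartheta_{zy}-w_1\vartheta_{yy})(0)
=-\frac{(\sqrt\alpha+\sqrt\gamma)^2}{4b_0^2}\,,\qquad c_6(0)=\frac1{2b_0}\,.
\]
Let $\mu_1$ be the coefficient of $h^2$ in \eqref{HK}. The part of $\mathcal K_\nu$
which preserves the degree is
\[
\mathcal K_\nu^0=-(k_1z+k_2y)\partial_z+k_1\ell+\frac{\nu-\mu_1}{2b_0}\,,\qquad
k_1=\frac{\sqrt{\alpha\gamma}}{b_0^2}\,,\quad k_2=\frac{\alpha-\gamma}{4b_0^2}\,,
\]
and $\mathcal K_\nu-\mathcal K^0_\nu$ raises the degree. We look for
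$b=\phi(z,h)+h\psi(z,y,h)$ with $\psi|_{y=0}=0$. The equation is then
\begin{equation}\label{eqb}
y\partial_y\psi-\mathcal K_\nu\phi=h(\mathcal D+\mathcal K_\nu)\psi\,.
\end{equation}

\subsection{Growth of the coefficients}
The idea is that \eqref{eqb}, truncated at degree $n$, is a regular perturbation
problem for $|h|\lesssim n^{1-2s}$.

\begin{proposition}\label{prop.coef}
Equation \eqref{eqb} has a formal solution
$(\phi,\psi,\nu)=\sum(\phi_j,\psi_j,\nu_j)h^j$ with
$\phi_0=z^\ell+\OO(z^{\ell+1})$, $\nu_0=\mu_1$ and $|\nu_j|\leq C^{j+1}j!^{2s-1}$.
The coefficients of degree $d$ of $\phi_j$ and $\psi_j$ are bounded by
$C^{d+j+1}d!^{s-1}j!^{2s-1}$, and they vanish if $d+2j<\ell$.
\end{proposition}

\begin{proof}
Write $\phi=z^\ell+\tilde\phi$, $\psi=-k_2\ell yz^{\ell-1}+\tilde\psi$ and
$\nu=\mu_1+\tilde\nu$, where $\tilde\phi$ has no $z^\ell$ term. For
$X=(\tilde\phi,\tilde\psi,\tilde\nu)$, equation \eqref{eqb} reads
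$\mathcal TX=\mathcal E(X,h)$, with
\begin{align*}
\mathcal TX&=y\partial_y\tilde\psi+k_1(z\partial_z-\ell)\tilde\phi
+k_2y\partial_z\tilde\phi-\frac{\tilde\nu z^\ell}{2b_0}\,,\\
\mathcal E(X,h)&=(\mathcal K_\nu-\mathcal K_\nu^0)\phi
+\frac{\tilde\nu\tilde\phi}{2b_0}+h(\mathcal D+\mathcal K_\nu)\psi\,.
\end{align*}
The map $\mathcal T$ is bijective: the restriction of $\mathcal TX$ to $y=0$
determines $\tilde\phi$ and $\tilde\nu$, and the rest determines $\tilde\psi$. It
preserves the degree, if $\tilde\nu$ is given the degree $\ell$.

\emph{Formal solution.} At order $h^0$, there is a unique solution for which
$\tilde\nu_0=0$ and $\tilde\phi_0,\tilde\psi_0$ only have terms of degree $>\ell$.
It is obtained degree by degree. At order $h^j$, $j\geq1$, the equation is
\[
\mathcal TX_j=(\mathcal K_{\mu_1}-\mathcal K_{\mu_1}^0)\phi_j
+\nu_j\Big(c_6\phi_0-\frac{z^\ell}{2b_0}\Big)+R_j\,.
\]
The first two terms on the right raise the degree, so $X_j$ is uniquely determined.
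The part of degree $\leq d$ of $R_j$ only involves the $\nu_i$ and the parts of
degree $\leq d+2$ of $\phi_i,\psi_i$, for $i<j$.

\emph{Truncated problem.} Let $n>\ell$ and $0<\rho\leq\eps_1n^{1-s}$. We work
modulo terms of degree $>n$, with the algebra norm
$\|F\|=\sum_{i+k\leq n}|F_{ik}|\rho^{i+k}$. The unknowns are polynomials of degree
$\leq n$, and we set
\[
|X|=\rho^{-\ell}\big(\|\tilde\phi\|+\|z\partial_z\tilde\phi\|
+\|y\partial_y\tilde\psi\|\big)+|\tilde\nu|\,.
\]
In what follows, $C$ is independent of $n$ and $\rho$. We have
$i+1\leq(\ell+2)|i-\ell|$ for $i\neq\ell$, and
$\|y\partial_z\tilde\phi\|=\|z\partial_z\tilde\phi\|$. Hence
$|\mathcal T^{-1}F|\leq C\rho^{-\ell}\|F\|$. Next,
$\|\partial_z\phi\|=\rho^{-1}\|z\partial_z\phi\|$,
$\|\partial_y\psi\|=\rho^{-1}\|y\partial_y\psi\|$,
$\|\psi\|\leq\|y\partial_y\psi\|$, and each derivative has norm at most $n/\rho$.
With \eqref{trunc}, we get, for bounded $\nu$,
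\[
\|(\mathcal K_\nu-\mathcal K_\nu^0)\phi\|\leq C\rho(\|\phi\|+\|z\partial_z\phi\|)\,,
\qquad\|(\mathcal D+\mathcal K_\nu)\psi\|\leq Cn\rho^{-2}\|y\partial_y\psi\|\,.
\]
These expressions are affine in $\nu$. So, on the ball $|X|\leq t\leq1$, the map
$\mathcal T^{-1}\mathcal E(\cdot,h)$ is bounded by $C(\rho+t^2+|h|n\rho^{-2})$ and
has Lipschitz constant at most $C(\rho+t+|h|n\rho^{-2})$. Fix $t$ small, and then
$\eps_1$ small. For complex $|h|\leq\eps_1\rho^2/n$, this map is a contraction of
the ball. Its fixed point $\sum X_j^{(n)}h^j$ is holomorphic in $h$, and Cauchy's
inequality gives
\begin{equation}\label{Cauchy}
|X_j^{(n)}|\leq\big(n/(\eps_1\rho^2)\big)^j\,.
\end{equation}

\emph{Comparison.} For $h=0$, the contraction preserves the set where
$\tilde\nu=0$ and $\tilde\phi,\tilde\psi$ only have terms of degree $>\ell$. Thus
$X_0^{(n)}$ is the truncation of $X_0$. By induction on $j$, the structure of $R_j$
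shows that $X_j^{(n)}$ and $X_j$ agree in degree $\leq n-2j$, as long as
$n-2j\geq\ell$.

Take $n=d+2j+\ell+1$. By \eqref{Cauchy}, the coefficients of degree $d$ of $\phi_j$
and $\psi_j$ are at most $C\rho^{\ell-d-2j}(n/\eps_1)^j$. Letting $\rho\to0$ proves
the vanishing statement. Taking $\rho=\eps_1n^{1-s}$ and using $n^k\leq e^nk!$
proves the bounds, including that on $\nu_j$.
\end{proof}

We set $a_j=e^\vartheta(\phi_j+\psi_{j-1})$, with $\psi_{-1}=0$, and $\mu_0=b_0$,
$\mu_{j+1}=\nu_j$. Multiplying by $e^\vartheta$ and returning to the variable $q$
are linear operations which do not depend on $j$. This proves (i) and (ii). That the
$\mu_j$ are real will follow from (iii).

\subsection{Conclusion}
Let $a^{[n]}=\sum_{j\leq n}a_j^{[n]}h^j$ and $\mu^{[n]}=\sum_{j\leq n}\mu_jh^j$.
Consider the complex polydisc
\[
\Delta_n=\{|q_1|,|q_2|\leq\eps_0n^{1-s},\ |h|\leq\eps_0n^{1-2s}\}\,.
\]
If $\eps_0$ is small, (ii) shows that $P^{[n]}$, $a^{[n]}$, $\mu^{[n]}$ and their
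$q$-derivatives of order $\leq2$ are bounded on $\Delta_n$, uniformly in $n$. At
real points of $\Delta_n$ with $h>0$, we also get, as in \eqref{trunc},
\begin{equation}\label{lead}
\re P^{[n]}\asymp|q|^2\,,\qquad
a^{[n]}=\mathsf p(q,h)+\OO\big((|q|+\sqrt h)^{\ell+1}\big)\,.
\end{equation}
Here $\mathsf p$ is a polynomial, homogeneous of degree $\ell$ in $(q,\sqrt h)$,
with $\mathsf p(q,0)=z^\ell$. Consider the error
\[
\Big(e^{-2\eta}\sum_{k=1}^2\big(-ih\partial_k+i\partial_kP^{[n]}-A_k\big)^2
-h\mu^{[n]}\Big)a^{[n]}\,.
\]
Replace $e^{-2\eta}$ and $A_k$ by their Taylor polynomials of degree $n$. At real
points, this changes the error by $\OO(e^{-n})$, if $\eps_0$ is small. The result is
a polynomial in $(q,h)$ which is bounded on $\Delta_n$ and, by (i), vanishes to
order $n-1$ at the origin. By the Schwarz lemma, it is $\OO(e^{-n})$ on
$e^{-1}\Delta_n$.

Now let $n=\lfloor\eps N\rfloor$ with $\eps^{2s-1}=\eps_0/e$, and
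$\rho_n=\eps_0n^{1-s}/e$. Then $h\leq\eps_0n^{1-2s}/e$ and $\rho_n\asymp r$. Choose
$\chi\in\mathscr C_0^\infty(D_1)$ equal to $1$ on $D_{1/2}$, and set
\[
\Upsilon=\chi(q/\rho_n)\,e^{-P^{[n]}/h}a^{[n]}\,.
\]
Since $\rho_n^2/h\asymp N$, we have
$\|(\LL_{h,\A}-h\mu^{[n]})\Upsilon\|=\OO(e^{-cN})$. By \eqref{lead},
$\|\Upsilon\|\asymp h^{(\ell+1)/2}$. By \eqref{HK}, the spectrum apart from
$\lambda_\ell(h)$ lies at distance at least $ch^2$ from $h\mu^{[n]}$. The spectral
theorem gives $\lambda_\ell(h)=h\mu^{[n]}+\OO(e^{-cN})$, with a smaller $c$. It also
shows that $\Upsilon-\langle\Upsilon,u_h\rangle u_h$ is $\OO(e^{-cN})$ in the graph
norm. With \eqref{Sob} and $\kappa_h=\langle\Upsilon,u_h\rangle^{-1}$, we obtain
\begin{equation}\label{approx}
\|u_h-\kappa_h\Upsilon\|+\|u_h-\kappa_h\Upsilon\|_\infty=\OO(e^{-cN})\,.
\end{equation}
For $c'$ small, we have $|e^{P^{[n]}/h}|\leq e^{cN/2}$ on $D_{c'r}$, and (iii)
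follows. We also get
\begin{equation}\label{Gauss}
T_h(\rho)\leq Ce^{-c\rho^2/h}+\OO(e^{-cN})\qquad(0\leq\rho\leq\delta)\,.
\end{equation}

If $s=1$, the series $P$ and $a_j$ converge by (ii). On a small disc, truncating
them at degree $n$ changes the phase and the amplitude by $\OO(e^{-n})$. This proves
Corollary \ref{cor.an}.

\begin{remark}\label{rem.smooth}
If $s=\infty$, we take $n$ fixed and a cutoff independent of $h$, as in
\cite{GNRV}. Each formal coefficient depends on finitely many Taylor coefficients
of the data, so \eqref{lead} still holds near $0$. The error is
$\OO((|q|+h)^{n-1})$. For $n$ large, \eqref{approx} and \eqref{Gauss} then hold with
$e^{-cN}$ replaced by any given power of $h$.
\end{remark}

\section{Proof of Theorem \ref{thm.decay}}\label{sec.4}

For any fixed $K_0$, the range $\rho\leq K_0r$ is covered by \eqref{Gauss} and
Remark \ref{rem.smooth}. This settles the case $s=1$, so we assume $s>1$. When
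$s=\infty$, we may assume that $K$ is large. Outside $D_{0.9\rho}$ we have
$\B\geq b_0+c\rho^2$. Thus \eqref{Mont} and \eqref{IMS} give
\begin{equation}\label{ext}
T_h(\rho)\leq Ch^{-1/2}\|u_h\|_{L^2(D_\rho\setminus D_{0.9\rho})}
\qquad(C\sqrt h\leq\rho\leq\delta)\,.
\end{equation}
It is therefore enough to estimate $u_h$ on small annuli. We use an Agmon weight
which depends on both the radius and the angular momentum. Angular regularity was
exploited by Erd\H{o}s \cite{Er} and Nakamura \cite{Na} for electric wells in a
magnetic field. As in \cite{GRV}, we first make the magnetic $2$-form constant.

\subsection{Darboux coordinates and Fourier decomposition}
Let
\[
x=q\Big(2\int_0^1t\mathcal B(tq)\,\dd t\Big)^{1/2}=\sqrt{b_0}\,q+\OO(|q|^3)\,,
\qquad\theta=\arg x\,.
\]
By \eqref{gauge}, $\A=\frac12|x|^2\dd\theta$ and $\dd V_g=\B^{-1}\dd x$. For
functions supported near $0$,
\[
Q_{h,\A}(v)=\int G(-ih\nabla_x-\A)v\cdot\overline{(-ih\nabla_x-\A)v}\,\dd x\,,
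\]
where $G=\mathrm{Id}+\OO(|x|^2)$ is real and symmetric. If $s<\infty$, then $G$ and
$\B$ are Gevrey functions of $x$, of order $s$. Let $R_0$ be small, and
\[
10r\leq R\leq R_0\,,\qquad t=r/R\,,\qquad\hbar=h/R^2\,,\qquad\text{so that }t^2/\hbar=N\,.
\]

\begin{lemma}\label{lem.Fourier}
Let $F$ be $b_0/\B-1$ or an entry of $G-\mathrm{Id}$. For $\varrho\leq3R$, the
Fourier coefficients of $\theta\mapsto F(\varrho e^{i\theta})$ satisfy
\[
|\hat F_k(\varrho)|\leq CR^2(1+k^2)^{-1}e^{-c\min(t|k|,N)}\,.
\]
If $s=\infty$, this holds for $h<h_0(K)$, with $C$ and $c$ independent of $K$.
\end{lemma}

\begin{proof}
We may assume $k\geq0$. Let $\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$. For
$k\geq1$,
\[
\varrho^k\hat F_k(\varrho)=2\int_0^\varrho\widehat{(\partial F)}_{k-1}(\xi)\,\xi^k\,\dd\xi\,.
\]
We iterate this identity and use $k!/(k-j)!\geq(k/e)^j$. This gives
\[
|\hat F_k(\varrho)|\leq(2e\varrho/k)^j\|\partial^jF\|_\infty\qquad(1\leq j\leq k)\,.
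\]
Together with $F=\OO(|x|^2)$, the case $j=2$ proves the lemma when $tk\leq1$. Assume
$tk>1$, so that $k>10$, and write $j=i+2$.

If $s<\infty$ and $i\leq N$, then $i^s\leq i/r$, and we get
$|\hat F_k|\leq CR^2k^{-2}(C'i/(tk))^i$ with $C'\geq1$. We choose
$i=\lfloor\min(tk/(eC'),N)\rfloor$.

If $s=\infty$, then $R/k<r$ gives $|\hat F_k|\leq C_iR^2k^{-2}r^i$. We choose
$i=\min(k-2,\lceil3K\rceil)$. For $h<h_0(K)$, we have $C_ir^i\leq e^{-\min(k,N)}$.
\end{proof}

We now use the variables $I=|x|^2/(2R^2)\in(1,4)$ and $\theta$. Unless otherwise
indicated, norms in this section are those of $L^2(\dd I\dd\theta)$. We write $G$ in
the orthonormal polar frame. This only shifts Fourier modes by $0$ or $\pm2$, so
Lemma \ref{lem.Fourier} remains valid. Set
\[
\pi=\Big(-i\hbar\sqrt{2I}\,\partial_I,\ \frac{-i\hbar\partial_\theta-I}{\sqrt{2I}}\Big),
\qquad U=\frac{\lambda_\ell(h)}{h\B}\leq1-cR^2\,.
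\]
For $v$ compactly supported in $1<I<4$, the eigenvalue equation and \eqref{Mont}
become
\begin{equation}\label{weak}
\langle G\pi u_h,\pi v\rangle=\hbar\langle Uu_h,v\rangle\,,\qquad
\mathcal X(v):=\langle G\pi v,\pi v\rangle-\hbar\|v\|^2\geq0\,.
\end{equation}
We let $\mathcal Y(v)=\mathcal X(v)+\hbar R^2\|v\|^2$. Since
$G=\mathrm{Id}+\OO(R^2)$,
\begin{equation}\label{Y}
R^2\|\pi v\|^2\leq C\mathcal Y(v)\,,\qquad\|\pi v\|^2-\hbar\|v\|^2\leq C\mathcal Y(v)\,.
\end{equation}

\begin{lemma}\label{lem.1D}
If $v=(2\pi)^{-1/2}\sum_mv_m(I)e^{im\theta}$, then
\[
t^2\sum_m\int_{|I-\hbar m|\geq t}|v_m|^2\,\dd I\leq C\mathcal Y(v)\,.
\]
\end{lemma}

\begin{proof}
Let $\xi=I-\hbar m$ and $d_m=\hbar\partial_I+\xi/(2I)$. An integration by parts gives
\[
\|\pi v\|^2-\hbar\|v\|^2=\sum_m\int2I|d_mv_m|^2\,\dd I\,.
\]
Let $E=\min(1,e^{(\xi^2-t^2)/(16\hbar)})$. Then
$\hbar(\xi E)'\leq(\hbar+\xi^2/8)E$, and $E\leq e^{1-N/16}$ where
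$\xi^2\leq16\hbar$. As $I<4$,
\[
2\re\int d_mv_m\,\xi E\,\overline{v_m}
=\int\Big(\frac{\xi^2E}I-\hbar(\xi E)'\Big)|v_m|^2
\geq\int\Big(\frac{\xi^2E}{16}-\hbar e^{1-N/16}\Big)|v_m|^2\,.
\]
We have $E\leq1$ and $e^{-N/16}\leq h\leq R^2$. By the Cauchy--Schwarz inequality,
\[
\int\xi^2E|v_m|^2\leq C\|d_mv_m\|^2+C\hbar R^2\|v_m\|^2\,.
\]
Since $E=1$ for $|\xi|\geq t$, it remains to sum over $m$ and use \eqref{Y}.
\end{proof}

\subsection{The weighted estimate}
For small $\epsilon>0$, let
$\varphi(I)=\epsilon t\,\mathrm{dist}\big(I,\RR\setminus(\frac32,\frac72)\big)$. Let
$I_m$ be the point of $[I-t,I+t]$ closest to $\hbar m$. We define $\Phi$ as the
operator which multiplies the $m$-th Fourier mode by
\[
\Phi_m(I)=\varphi(I_m)/\hbar\,.
\]
It is bounded, it vanishes for $I\notin[1.4,3.6]$, and $\Phi\geq\epsilon t/(3\hbar)$
for $I\in[2,3]$. Moreover,
\begin{equation}\label{Phi}
\hbar|\Phi_m'|\leq\epsilon t\,\mathbf 1_{|I-\hbar m|\geq t}\,,\qquad
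|\Phi_m-\Phi_{m'}|\leq2\epsilon\min(t|m-m'|,N)\,.
\end{equation}
Write $F^\Phi=e^\Phi Fe^{-\Phi}$. For fixed $I$, the matrix of $F^\Phi-F$ has entries
$\hat F_{m-m'}(e^{\Phi_m-\Phi_{m'}}-1)$. We have
$e^{2\epsilon y}-1\leq(2\epsilon/c)e^{cy}$ for $y\geq0$ and $2\epsilon\leq c$. Hence
Lemma \ref{lem.Fourier} and Schur's test give
\begin{equation}\label{Schur}
\|G^\Phi-G\|+\|U^\Phi-U\|\leq C\epsilon R^2\,.
\end{equation}
Let $\chi\in\mathscr C_0^\infty((1,4))$ equal $1$ on $[\frac54,\frac{15}4]$. Set
$v=e^\Phi\chi u_h$ and $\Gamma=(\hbar\sqrt{2I}\,\partial_I\Phi,0)$. We test
\eqref{weak} against $\chi^2e^{2\Phi}u_h$. Since $\Phi=0$ near the support of
$\chi'$, the cutoff only contributes the usual localization term, and
\[
\re\big\langle G^\Phi(\pi+i\Gamma)v,(\pi-i\Gamma)v\big\rangle
-\hbar\re\langle U^\Phi v,v\rangle\leq C\hbar^2\|u_h\|^2\,.
\]
With $G$ in place of $G^\Phi$, the first term would be
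$\langle G\pi v,\pi v\rangle-\langle G\Gamma v,\Gamma v\rangle$. By \eqref{Phi} and
Lemma \ref{lem.1D}, $\|\Gamma v\|^2\leq C\epsilon^2\mathcal Y(v)$. Using
\eqref{Schur}, \eqref{Y} and $U\leq1-cR^2$, we find
\[
(c-C\epsilon)\mathcal Y(v)\leq C\hbar^2\|u_h\|^2\,.
\]
Fix $\epsilon$ small, independently of $K$. As $t/\hbar=rR/h$, we conclude that
\[
\|u_h\|_{L^2(\{2R\leq|x|\leq\sqrt6R\},\,\dd V_g)}\leq Ch^{-1}e^{-\epsilon rR/(3h)}\,.
\]
For $R=\frac5{12}\sqrt{b_0}\,\rho$, this annulus contains
$D_\rho\setminus D_{0.9\rho}$, and we apply \eqref{ext}. The powers of $h$ are
absorbed, because $rR/h\geq10N$. This proves the theorem for $K_0r\leq\rho\leq\rho_*$,
with $K_0$ and $\rho_*$ fixed. The range $\rho_*\leq\rho\leq\delta$ follows since
$T_h$ is non-increasing. \qed

\section{Proof of Theorem \ref{thm.opt} and of its consequences}\label{sec.5}

For a given small $h$, we push the eigenfunction away from the well by a succession
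of tiny perturbations of the potential. Baire's theorem then produces fields which do
not depend on $h$.

\subsection{Choice of the parameters}
Fix $W_0\in\mathscr U$. Let $\|\cdot\|_*$ be $\|\cdot\|_s$ if $s<\infty$, and the
$\mathscr C^k$ norm, for a fixed $k\geq3$, if $s=\infty$. For a large constant $L$,
set
\[
\begin{cases}
n=\lceil L^3N\rceil\,,\quad\sigma=n^{1-s}&\text{if }s<\infty\,,\\
n=\lceil L^3|\log h|\rceil\,,\quad\sigma=\sqrt{h|\log h|}&\text{if }s=\infty\,.
\end{cases}
\]
In both cases $\sigma\leq r$, $\sigma^2/h\to\infty$ and $\sigma^2/h\leq n/L^3$. We
first choose $L$ large, and then $h$ small. The finitely many factors $Ch^{-C}$
occurring below are then at most $e^n$. The constants $C_0,C_1$ below do not depend on
$L$. If $s<\infty$, neither they nor $L$ depend on $W_0$.

Let $\|W-W_0\|_*\leq2h^4$. By the min-max principle, passing from $W_0$ to $W$ moves
the square roots of the eigenvalues by $\OO(h^4)$. By \eqref{HK} for $W_0$, the
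$\ell$-th eigenvalue of $\LL_{h,\A+W}$ is then simple, at most $2b_0h$, and at distance
at least $h^3$ from the rest of the spectrum.

In the next two lemmas, $\|W-W_0\|_*\leq h^4$, $A=\A+W$, $\LL=\LL_{h,A}$, and
$(\lambda,u)$ is the $\ell$-th normalized eigenpair. By \eqref{Sob},
$\|u\|_\infty\leq e^n$.

\subsection{A local perturbation}

\begin{lemma}\label{lem.pert}
There is a constant $C_0>0$ such that the following holds, with
$\tau=e^{-(C_0+12)n}$. Let $|p|\geq2\sigma$ and $D(p,4\sigma)\subset D_\delta$. Assume
that $m=|u(p)|>0$ and that $|u|\leq e^{4n}m$ on $D(p,4\sigma)$. Then there exists
$Z\in\mathscr W^s$, supported in $D(p,\sigma)$ and with $\|Z\|_*\leq1$, such that an
$\ell$-th normalized eigenpair $(\lambda',u')$ of $\LL'=\LL_{h,A+\tau Z}$ satisfies
\[
\tau e^{-C_0n}m^2\leq|\lambda'-\lambda|\leq\tau e^{9n}m^2\,,\qquad
\|u'-u\|+\|u'-u\|_\infty\leq\tau e^{5n}m\,.
\]
\end{lemma}

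\begin{proof}
\emph{Step 1: the current is not too small.} Let
\[
f(x)=e^{-4n}m^{-1}e^{-i\sigma A(p)\cdot x/h}u(p+\sigma x)\,,\qquad
a(x)=\frac\sigma h\big(A(p+\sigma x)-A(p)\big)\,.
\]
Then $|f|\leq1$ on $D(0,4)$, $|f(0)|=e^{-4n}$, and $(-i\nabla-a)^2f=Vf$ with
$V=\sigma^2h^{-2}\lambda e^{2\eta}$. Since $\sigma^2/h\leq n$, Lemma \ref{lem.reg}
applies with $k_0=3$. If $s<\infty$, it applies with $k_0=n+1$, because
$\sigma^{j-1}j!^{s-1}\leq C^j$ for $1\leq j\leq n+1$. So the current
$J=\re\big(\bar f(-i\nabla-a)f\big)$ satisfies
\begin{equation}\label{Jreg}
|\partial^\beta J|\leq(Cn)^{|\beta|+1}\quad\text{on }D(0,\tfrac12)\,,\qquad|\beta|<k_0\,.
\end{equation}
Where $f\neq0$, we have $J/|f|^2=\nabla\arg f-a$. Hence
\[
|f|^2\curl a=-\curl J+|f|^{-2}\,\nabla|f|^2\wedge J\,.
\]
The field is positive, so $\curl a\geq1$. At $x=0$, we deduce that
$|J(0)|+|\nabla J(0)|\geq e^{-13n}$. By Taylor's formula and \eqref{Jreg}, there is
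$x_0$ with $|x_0|\leq e^{-15n}$ and $|J(x_0)|\geq e^{-29n}$. On the disc
$\Delta=D(x_0,e^{-31n})$, we have $|J-J(x_0)|\leq\frac12|J(x_0)|$.

\emph{Step 2: choice of $Z$.} We claim that there is $Z$, supported in $D(p,\sigma)$,
with
\begin{equation}\label{pair}
\|Z\|_*\leq1\,,\qquad
\int Z\cdot\re\big(\bar u(-ih\nabla-A)u\big)\,\dd q\geq e^{-C_0n}m^2\,.
\end{equation}
The integral equals $h\sigma e^{8n}m^2\int Z\cdot J\,\dd x$. So it is enough to find
$Z$ with $\|Z\|_*\leq e^{Cn}$ and $\int Z\cdot J\,\dd x\geq e^{-Cn}$. If $s=\infty$, we
take $J(x_0)$ times a bump function adapted to $\Delta$.

Assume $s<\infty$, and let $J^*$ be the Taylor polynomial of $J$ at $0$ of degree
$n-1$. By \eqref{Jreg}, there is a fixed $\epsilon\in(0,\frac12)$ such that
$|J-J^*|\leq e^{-122n}$ for $|x|\leq\epsilon$. Also, $|J^*|\leq e^{Cn}$ on the complex
polydisc of radius $2$. For $|x|\leq1$ and $|\beta|=j$, it follows that
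\[
|\partial_q^\beta J^*|\leq e^{Cn}j!\,n^{(s-1)j}\leq e^{(C+s)n}j!^s\,.
\]
Let $(d_i)$ be a non-increasing positive sequence with $\sum d_i<\epsilon\sigma/2$. By
\cite[Theorem 1.4.2]{Ho}, there is a cutoff $0\leq\chi\leq1$, supported in
$D(p,\epsilon\sigma)$ and equal to $1$ on $D(p,\epsilon\sigma/3)$, with
$|\partial^\beta\chi|\leq C_*^j/(d_1\cdots d_j)$, where $C_*$ is absolute. Since $s>1$,
we can take $d_i=2C_*\max(i,n')^{-s}$, with $n'$ a large fixed multiple of $n$. Then
$|\partial^\beta\chi|\leq2^{-j}e^{sn'}j!^s$. By Leibniz's rule, $Z=\chi J^*$ satisfies
$\|Z\|_s\leq e^{Cn}$. Finally,
\[
\int Z\cdot J\,\dd x\geq\int_\Delta|J|^2\,\dd x-Cne^{-122n}\geq e^{-121n}\,.
\]
This proves \eqref{pair}.

\emph{Step 3: perturbation theory.} The operator $\mathcal R=\LL'-\LL$ is of first order
and is supported in $D(p,\sigma)$. By \eqref{IMS},
$\|\mathcal Ru\|\leq C\tau e^{4n}m$. Choose $u'$ with $\langle u,u'\rangle>0$. The
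spectral theorem gives $|\lambda'-\lambda|\leq\|\mathcal Ru\|$ and
$\|u'-u\|\leq Ch^{-3}\|\mathcal Ru\|$. The uniform bound follows from \eqref{Sob},
since $(\LL'-\lambda')(u'-u)=(\lambda'-\lambda)u-\mathcal Ru$. Lastly,
\[
(\lambda'-\lambda)\langle u,u'\rangle=\langle\mathcal Ru,u'\rangle
=-2\tau\int Z\cdot\re\big(\bar u(-ih\nabla-A)u\big)\,\dd q+\OO(\tau^2e^{9n}m^2)\,.
\]
The integral is $\OO(e^{8n}m^2)$ and satisfies \eqref{pair}. This gives both bounds on
$\lambda'-\lambda$.
\end{proof}

\subsection{Moving a weighted maximum outwards}
We extend $|q|$ by the constant $\delta$ outside $D_\delta$. For
$20L\sigma\leq\rho\leq\delta$, we set
\[
\phi_\rho(q)=\frac n\sigma\min(|q|,\rho)\,,\qquad
\mathcal M_\rho(u)=\max_Me^{\phi_\rho}|u|\,.
\]
The maximum is attained, since in the plane $u$ tends to $0$ at infinity by the local
bound.

\begin{lemma}\label{lem.step}
Assume that $\mathcal M_\rho(u)\geq1$ is attained at a point $p$ with $|p|\leq\rho/2$.
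Then there is a perturbation of $W$ in $\mathscr W^s$, of norm $\|\cdot\|_*$ at most
$e^{-n}$, for which the new eigenfunction satisfies
\[
\mathcal M_\rho(u')\geq2\mathcal M_\rho(u)\,,\qquad\|u'-u\|_\infty\leq e^{-n}|u(p)|\,.
\]
\end{lemma}

\begin{proof}
Let $m=|u(p)|$, and let $\mathbf e$ be a unit vector with $p=|p|\mathbf e$. By
maximality, $|u|\leq e^{4n}m$ on $D(p,4\sigma)$. We apply Lemma \ref{lem.Carl} twice,
with $\sigma$ as unit of length. Its hypothesis holds because $\sigma^2/h\leq n/L^3$.

We first apply it to $u$, with center $p^*=p-\frac52\sigma\mathbf e$ and
$D'=D(p^*+3L\sigma\mathbf e,L\sigma)$. On $D'$, maximality gives
$|u|\leq e^{-Ln}m\leq e^{(1-L)n}$. The annulus on the left of \eqref{Carl} contains
$D(p,\sigma/2)$. With $t=Ln/(10\log8L)$ and the local bound, we obtain
\begin{equation}\label{small}
m\leq e^{67n}\big(e^{-t/4}+e^{-Ln/10}\big)\leq e^{-\sqrt Ln}\,.
\end{equation}
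As $\mathcal M_\rho(u)\geq1$, this implies $|p|\geq\sqrt L\sigma$. So Lemma
\ref{lem.pert} applies. Let $v=u'-u$. Then
$\|v\|_\infty\leq\tau e^{5n}m\leq e^{-n}m$.

Let $\chi$ be a cutoff supported in $D(p,3\sigma)$ and equal to $1$ on $D(p,2\sigma)$.
We have $(\LL'-\lambda)(1-\chi)u=-[\LL,\chi]u$ and $\langle[\LL,\chi]u,u\rangle=0$.
Therefore
\[
(\lambda'-\lambda)\langle(1-\chi)u,u'\rangle=-\langle[\LL,\chi]u,v\rangle\,.
\]
By \eqref{small}, the scalar product on the left is close to $1$. By \eqref{IMS},
$\|[\LL,\chi]u\|\leq Ce^{4n}m$. Hence
\[
\|v\|_{L^2(2\sigma\leq|q-p|\leq3\sigma)}\geq\tau e^{-(C_0+5)n}m\,.
\]
Outside $D(p,\sigma)$, we have $(\LL-\lambda)v=(\lambda'-\lambda)u'$. After rescaling,
this source term is at most $\tau e^{10n}m^2\leq m^2$. We apply Lemma \ref{lem.Carl} to
$v$, with center $p$, $D'=D(p+3L\sigma\mathbf e,L\sigma)$ and $t=4(C_0+80)n$. The first
term on the right of \eqref{Carl} is at most $\tau e^{-(C_0+10)n}m$, so it can be
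absorbed. We get
\[
\sup_{D'}|v|+m^2\geq2L^{-C_1n}m\,.
\]
For $L$ large, \eqref{small} gives $m\leq L^{-C_1n}$, and so
$\sup_{D'}|v|\geq L^{-C_1n}m$. On $D'$ we have $\phi_\rho\geq\phi_\rho(p)+2Ln$.
Consequently,
\[
\mathcal M_\rho(u')\geq\big(e^{2Ln}L^{-C_1n}-1\big)\mathcal M_\rho(u)
\geq2\mathcal M_\rho(u)\,.\qedhere
\]
\end{proof}

\subsection{Conclusion}
For $j\geq1$, consider the set of $W\in\mathscr U$ for which there is $h<1/j$ such that
$\lambda_\ell(h)$ is a simple isolated eigenvalue and the inequalities in (i) hold.
This set is open, by continuity of the eigenpair for fixed $h$. The same is true for
(ii). By Baire's theorem, (i) and (ii) follow once these sets are shown to be dense.

\begin{proof}[Proof of {\rm (i)}]
We start from $W_0$. Its eigenfunction satisfies $\|u\|_\infty\geq1$, by \eqref{Gauss}
and Remark \ref{rem.smooth}. Consider in turn the radii
$\rho_i=2^i\cdot20L\sigma\leq\delta$. At stage $i$, let $p$ be a maximum point of
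$e^{\phi_{\rho_i}}|u|$ with $|p|$ as large as possible. As long as $|p|\leq\rho_i/2$,
we apply Lemma \ref{lem.step} and update $W$, $u$ and $p$. When $|p|>\rho_i/2$, we go to
the next stage.

The weighted maximum doubles at each step, does not decrease between stages, and is at
most $e^{n+n\delta/\sigma}$. Since $n/\sigma=o(1/h)$, there are at most $1/h$ steps in
all. The total perturbation has norm at most $e^{-n}/h\leq h^4$, so the lemma applies
throughout.

The quantity $|p|$ never decreases. Indeed, after a step, we have
$e^{\phi_{\rho_i}}|u'|\leq(1+e^{-n})\mathcal M_{\rho_i}(u)$ on $\{|q|\leq|p|\}$, so the
new maximum lies further out. At a change of stage, the weight increases by a
non-decreasing function of $|q|$.

At the end of stage $i$, we have $\sup_{|q|>\rho_i/2}|u|\geq e^{-n\rho_i/\sigma}$. Each
later step takes place at a point with $|p|>\rho_i/2$, so it multiplies this supremum
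by at least $1-e^{-n}$. The final eigenfunction therefore satisfies
\[
\sup_{|q|>\rho_i/2}|u|\geq\tfrac12e^{-n\rho_i/\sigma}\qquad\text{for all }i\,.
\]
Given $\rho\in[r,\delta/8]$, we take the first $\rho_i\geq4\rho$ and use the local
bound. This gives $T_h(\rho)\geq e^{-C_Ln\rho/\sigma}$. If $s<\infty$, then
$n/\sigma\leq C_Lr/h$, and $L$ does not depend on $W_0$. If $s=\infty$, then
$n/\sigma=o(r/h)$ for every $W_0$ and $k$. As $h$ is arbitrarily small, and $k$
arbitrarily large, density follows.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
Take $W=W_0$ and $|p|=2\sigma$. If $s<\infty$, the constant $c$ of Theorem
\ref{thm.WKB} is uniform in $\mathscr U$, since it only depends on the Taylor series and
on the Gevrey bounds of the data. So $2\sigma<cr$ for $L$ large. Since
$\sqrt h\ll\sigma\ll1$, Theorem \ref{thm.WKB} (or Remark \ref{rem.smooth}) and
\eqref{lead} give $|u(p)|\geq e^{-C\sigma^2/h}\geq e^{-n}$. Lemma \ref{lem.pert} thus
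applies, and $|\lambda'-\lambda|\geq e^{-(2C_0+14)n}$. One of $\lambda$, $\lambda'$ is at
least half this far from $\Lambda(h)$. Density follows, because $n\leq2L^3N$ if
$s<\infty$ and $n=o(N)$ if $s=\infty$.
\end{proof}

\begin{proof}[Proof of {\rm (iii)}]
With $A=\A+W$, the eikonal equation for a phase $S$ is
\[
\big(2i\partial_{\bar z}S-A_1-iA_2\big)\big(2i\partial_zS-A_1+iA_2\big)=0\,.
\]
If $S$ has the same $2$-jet as $P$, the second factor is
$ib_0(\bar z-w_1z)+\OO(|q|^2)$, which does not vanish for small $q\neq0$. So the first
factor vanishes. Then $S$ is the sum of a fixed smooth function, a holomorphic function,
and $(2i\pi z)^{-1}*(W_1+iW_2)$. As $W$ is flat, the coefficient of $z^j$ in the Taylor
series of the last term is
\[
\Lambda_j(W)=-\frac1{2i\pi}\int(W_1+iW_2)z^{-j-1}\,\dd q\,.
\]
Hence, for a fixed sequence $(\gamma_j)$ and some integer $K$, we have
$|\Lambda_j(W)+\gamma_j|\leq K^{j+1}$ for all $j$.

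For each $K$, this condition defines a closed set. If it had an interior point, there
would be a continuous seminorm $\mathsf n$ with $|\Lambda_j(W)|\leq K^j\mathsf n(W)$ for
all $j$ and $W$. Take $W_1+iW_2=\chi(q/\epsilon)(z/\epsilon)^{j+1}$, where $\chi\geq0$ is
a non-zero Gevrey function of order $s'\in(1,s)$, supported in $1<|q|<2$. Then
$\mathsf n(W)\leq C_\epsilon4^j$, whereas $|\Lambda_j(W)|=c\,\epsilon^{1-j}$. This is a
contradiction for small $\epsilon<1/(4K)$. So these closed sets are nowhere dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.fail}]
Along the sequence in (i), \eqref{ext} gives
$\|u_h\|_{L^2(D_\rho\setminus D_{0.9\rho})}\geq e^{-2Cr\rho/h}$ for
$\rho\in[r,\delta/8]$. For $\rho=Kr$, this is $e^{-2CKN}$, while
$e^{c_0|q|^2/h}\geq e^{0.8c_0K^2N}$ on the annulus. The first claim follows, since
$N/|\log h|\to\infty$. For the second one, we take $\rho$ small and fixed, and use
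$r\to0$.
\end{proof}

\appendix
\section{Two local estimates}

Here $a$ is a smooth real vector field and $V$ is a smooth function.

\begin{lemma}\label{lem.reg}
Let $1\leq k_0\leq n+1$. Assume that, on $D(0,1)$, we have $(-i\nabla-a)^2f=Vf$,
$|f|\leq1$, and
$|\partial^\beta a|+|\partial^\beta V|\leq nC_*^{|\beta|+1}|\beta|!$ for
$|\beta|\leq k_0$. Then $|\partial^\beta f|\leq(\Gamma n)^{|\beta|}$ on $D(0,\frac12)$
for $|\beta|\leq k_0$, where $\Gamma$ only depends on $C_*$.
\end{lemma}

\begin{proof}
We have $\Delta f-2ia\cdot\nabla f=Uf$, where $U=i\,\mathrm{div}\,a+|a|^2-V$ satisfies
$|\partial^\beta U|\leq n^2C^{|\beta|+1}|\beta|!$ for $|\beta|<k_0$. Suppose that the
estimate holds up to order $j<k_0$ on $D(0,1-\frac j{4n})$, and let $|\beta|=j$. By
Leibniz's rule and $\binom jii!\leq n^i$, we get on this disc
\[
|(\Delta-2ia\cdot\nabla)\partial^\beta f|\leq Cn^2(\Gamma n)^j\,,
\]
with $C$ independent of $\Gamma$, provided that $\Gamma$ is large. Since $|a|\leq C_*n$,
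the interior gradient estimate on discs of radius $\frac1{4n}$ gives
$|\nabla\partial^\beta f|\leq C'n(\Gamma n)^j$ on $D(0,1-\frac{j+1}{4n})$. Taking
$\Gamma\geq C'$ closes the induction.
\end{proof}

The second estimate is a propagation of smallness, obtained by Carleman's method. What
matters is that the loss in the exponent is only logarithmic in $L$.

\begin{lemma}\label{lem.Carl}
Let $L$ be large and $n\geq n_0(L)$. Let $\Omega=\{1<|x|<8L\}$ and $D'=D(x',L)$, with
$|x'|=3L$. Assume that $|\curl a|+|V|\leq n/L^2$ and $((-i\nabla-a)^2-V)f=F$ on $\Omega$.
Then, for all $t\geq0$,
\begin{equation}\label{Carl}
\|f\|_{L^2(2\leq|x|\leq3)}\leq e^{65n}\Big(e^{-t/4}\sup_\Omega|f|
+(8L)^{9t}\big(\sup_{D'}|f|+\sup_\Omega|F|\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $b=\curl a$ and $d^\pm=(-i\partial_1-a_1)\pm i(-i\partial_2-a_2)$. Then
$(-i\nabla-a)^2=d^-d^++b=d^+d^--b$. In particular $\|d^\pm v\|^2\geq\mp2\int b|v|^2$ for
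compactly supported $v$. Conjugating $d^\pm$ by $e^\varphi$ gives an operator of the same
form, with $b$ replaced by $b\mp\Delta\varphi$. Hence
\[
\|e^\varphi d^\pm v\|^2\geq2\int(\Delta\varphi\mp b)e^{2\varphi}|v|^2\,.
\]
We take
\[
\varphi=t\omega+\frac{n|x|^2}{L^2}\,,\qquad
\omega(x)=\log|x|-4\log(8L)\log\frac{|x-x'|}{3L}\,.
\]
On $\Omega\setminus\{x'\}$ we have $\Delta\varphi=4n/L^2$. For $v$ supported in this set,
we deduce that
\[
\big\|e^\varphi((-i\nabla-a)^2-V)v\big\|\geq5nL^{-2}\|e^\varphi v\|\,.
\]
We apply this to $v=\chi f$, where $\chi$ is supported in
$\{\frac54\leq|x|\leq7.5L\}\setminus D(x',\frac L2)$ and equals $1$ on
$\{\frac32\leq|x|\leq7L\}\setminus D(x',\frac{3L}4)$.

As $L\to\infty$, we have $\omega=\log|x|+o(1)$ for $|x|\leq3$. Moreover, $\omega\leq0$
for $7L\leq|x|\leq8L$, since $\log\frac43>\frac14$. So the minimum of $\omega$ on
$2\leq|x|\leq3$ is positive, and exceeds by at least $\frac14$ the values of $\omega$ on
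the part of the support of $\nabla\chi$ outside $D'$. On the whole support of $\chi$, we
have $\omega\leq9\log(8L)$ and $0\leq\varphi-t\omega\leq64n$. By Caccioppoli's
inequality, the $L^2$ norm of the commutator term on each component of the support of
$\nabla\chi$ is at most $C_L(\sqrt n\sup|f|+\sup|F|)$. Here the suprema are taken over
$D'$ for the component contained in $D'$, and over $\Omega$ for the other two. This gives
\eqref{Carl}.
\end{proof}

\end{document}
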